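# A short proof of the well-ordering characterization of $\Pi^1_1\text{-}\mathsf{CA}^\Gamma_0$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Freund, Kowalik and Manca proved that, over $\mathsf{ACA}_0$, the principle $\Pi^1_1\text{-}\mathsf{CA}^\Gamma_0$ holds if and only if $\psi(\Gamma_{\Omega+X})$ is well-founded for every well-order $X$. Their construction of $\omega$-models passes through a theory of inductive definitions and three infinitary proof systems. We give a much shorter proof of the same theorem. It builds the model from finite strings and uses one recursively defined relation on them. The Veblen function enters through one lemma about games, and the collapse through one adversary argument.

## 1. Introduction

All $\omega$-models are countable and coded. For $Z\in\mathcal M$, write $\mathcal M\vDash\Pi^1_1\text{-}\mathsf{CA}(Z)$ if $\mathcal M$ contains $\{n:\mathcal M\vDash\theta(n,Z)\}$ for every $\Pi^1_1$-formula $\theta$ with no set parameter other than $Z$. The principle $\Pi^1_1\text{-}\mathsf{CA}^\Gamma_0$ says that every set $Z$ lies in an $\omega$-model of $\mathsf{ATR}_0+\Pi^1_1\text{-}\mathsf{CA}(Z)$. It is a principle of partial impredicativity in the sense of [16, 14], and Freund [5] showed that it implies Fraïssé's conjecture.

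**Theorem** (Freund, Kowalik and Manca [6, Theorem 1.2]). *The following are equivalent over $\mathsf{ACA}_0$:*

*(i) The principle $\Pi^1_1\text{-}\mathsf{CA}^\Gamma_0$ holds.*

*(ii) The order $\psi(\Gamma_{\Omega+X})$ is well-founded for every well-order $X$.*

**Previous work.** Analogous results were proved by Rathjen [9] for $\omega$-models of $\mathsf{ATR}_0$, and by Rathjen and Valencia Vizcaíno [10] for $\omega$-models of bar induction. To my knowledge, the proof in [6] is the only previous proof of the Theorem.

Its main part, the implication (ii)⇒(i), occupies Sections 4–8 of that paper. It translates the problem into a theory of inductive definitions, proves an $\omega$-completeness theorem, and embeds $\omega$-logic into an operator-controlled calculus. It then applies partial cut elimination, an asymmetric interpretation into a third calculus, predicative cut elimination, bounding, collapsing, and predicative cut elimination again.

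**What is new.** The contribution is the proof of (ii)⇒(i) in Sections 4 and 5. The statement, base theory and notation system are those of [6]. There are two simplifications.

1. We obtain $\mathsf{ATR}_0$ in the model from clopen determinacy. For each prospective game we add a function that codes either an undecided play or a strategy. A refutation of the first alternative supplies the induction parameter needed to play refutations of the two players' strategies against each other. So no formula ranks or ordinal-indexed predicates are needed. One double induction (Lemma 4) replaces the asymmetric interpretation and all the cut elimination theorems.
2. A single function guesses the complete $\Pi^1_1(Z)$-set of the model, and Lemma 7 says directly how to answer questions about this function. This replaces the bounding and collapsing of derivations.

**What is quoted.** Apart from textbook facts and elementary properties of the notations, we use two classical characterizations of $\mathsf{ATR}_0$, due to Friedman and Steel. They are stated in Section 2. Neither concerns $\omega$-models, $\Pi^1_1$-comprehension or collapsing. Friedman's theorem is used where [6] quotes results of Rathjen on $\Gamma_Y$, and Steel's where [6] quotes Avigad [2]. No lemma of [6] is assumed.

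**Credit for ideas.** Section 3 condenses the well-ordering proof in [6], and the opening of Section 5 follows Proposition 3.1 there. Applying a well-ordering principle to a search tree is the method of [1, 9]. Lemma 4 descends from the cut reduction of Schütte and Tait [12, 15], viewed as an interaction of strategies as by Coquand [4]. The support condition in Section 5 and the ordinal bookkeeping in Lemma 7 descend from Buchholz [3].

## 2. Notation and quoted facts

For a linear order $Y$, let $\Gamma_Y$ be the usual linear order of normal form terms built from $0$ and constants $\Gamma_y$ ($y\in Y$) by addition and the Veblen function $\varphi$. Here $\varphi_{\Gamma_y}(0)=\Gamma_y$. We write $\omega^\alpha=\varphi_0(\alpha)$, $1=\omega^0$ and $\omega=\omega^1$. The following standard facts are provable in $\mathsf{RCA}_0$; see [7, Section 4].

- **(V1)** Addition is associative, strictly increasing in its right argument, and has neutral element $0$. We have $\beta\le\alpha+\beta$, and $\alpha+1$ is the successor of $\alpha$.
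- **(V2)** Each $\varphi_\alpha$ is strictly increasing, and $\alpha,\beta\le\varphi_\alpha(\beta)$. The set of terms below $\varphi_\alpha(\beta)$ contains $0$ and is closed under $+$ and under $\varphi_{\alpha'}$ for $\alpha'<\alpha$.
- **(V3)** We have $\alpha<\Gamma_y$ if and only if $z<y$ for all constants $\Gamma_z$ in $\alpha$.
- **(V4)** The operations $+$ and $\varphi$ introduce no new constants. For a suborder $Y'\subseteq Y$, the terms with constants from $Y'$ form the suborder $\Gamma_{Y'}\subseteq\Gamma_Y$.

Each linear order $X$ determines a linear order $\Omega=\Omega(X)$ and an order embedding $\pi:\Omega\to\Gamma_{\Omega+X}$, constructed in $\mathsf{RCA}_0$ in [7, Section 2]. We regard $\Omega$ and $X$ as disjoint suborders of $\Omega+X$ and put
$$\operatorname{supp}(\alpha)=\{s\in\Omega:\Gamma_s\text{ occurs in }\alpha\}.$$
The defining properties of $\Omega$ and $\pi$ are the following.

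- **(Ω1)** We have $\alpha\in\operatorname{rng}(\pi)$ if and only if $\pi(s)<\alpha$ for all $s\in\operatorname{supp}(\alpha)$.
- **(Ω2)** There is $h:\Omega\to\mathbb N$ with $h(s)<h(t)$ whenever $s\in\operatorname{supp}(\pi(t))$.

As in [6], $\psi(\Gamma_{\Omega+X})$ consists of the terms that lie below $\Gamma_x$ for all $x\in X$. By (V3), this is $\Gamma_\Omega$.

For a linear order $L$, let $\varphi(L,0)$ be the order of normal form terms built from $0$ by addition and unary Veblen functions $\varphi_l$ with $l\in L$.

**Friedman's theorem** (see [8, 11]). *Over $\mathsf{RCA}_0$, the system $\mathsf{ATR}_0$ is equivalent to the statement that $\varphi(L,0)$ is well-founded for every well-order $L$.*

**Steel's theorem** (see [13, Theorem V.8.7]). *Over $\mathsf{RCA}_0$, the system $\mathsf{ATR}_0$ is equivalent to the determinacy of $\Delta^0_1$-games on $\mathbb N$.*

Call $\alpha\in\Gamma_Y$ *accessible* if the terms $\le\alpha$ are well-ordered.

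**Lemma 1** ($\mathsf{ACA}_0$).

*(a) If $\Gamma_Y$ is well-founded for every well-order $Y$, then $\mathsf{ATR}_0$ holds.*

*(b) If $\mathsf{ATR}_0$ holds, then for every linear order $Y$ the accessible terms of $\Gamma_Y$ are closed under $+$ and $\varphi$.*

*Proof.* For $L\subseteq\Gamma_Y$, the closure of $\{0\}$ under $+$ and the $\varphi_\xi$ with $\xi\in L$ is a copy of $\varphi(L,0)$. Indeed, the normal forms and comparison rules agree once $\Gamma_y$ is read as $\varphi_{\Gamma_y}(0)$.

For (a), take $L=\{\Gamma_y:y\in Y\}\cong Y$ and apply Friedman's theorem.

For (b), let $\alpha,\beta$ be accessible, put $\mu=\max(\alpha,\beta)$, and take $L=\{\xi:\xi\le\mu\}$. By (V2) and induction on terms, the closure is the initial segment below $\varphi_{\mu+1}(0)$. It contains $\alpha+\beta$ and $\varphi_\alpha(\beta)$, and it is well-founded by Friedman's theorem. ∎

## 3. Proof that (i) implies (ii)

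Let $X$ be a well-order, and suppose that $f$ is an infinite descending sequence in $\Gamma_\Omega$. Let $Z$ code $X,\Omega,\pi,f$, and take an $\omega$-model $\mathcal M\ni Z$ of $\mathsf{ATR}_0+\Pi^1_1\text{-}\mathsf{CA}(Z)$. Accessibility in $\mathcal M$ is arithmetical in the code of $\mathcal M$, so we may use it in inductions.

For a linear order $Y\in\mathcal M$, call $y\in Y$ *good* if $\Gamma_y$ is accessible in $\mathcal M$. This depends only on the part of $Y$ up to $y$. By Lemma 1(b) in $\mathcal M$ and induction on terms, a term is accessible in $\mathcal M$ if all its constants have good indices. Hence (V3) gives:
$$\text{if all }z<y\text{ are good, then }y\text{ is good.}\tag{1}$$

The good elements of $\Omega$ form an initial segment $W$, and $W\in\mathcal M$ by $\Pi^1_1\text{-}\mathsf{CA}(Z)$. By (1) and induction along $X$, all elements of the order $W+X$ are good. So $\Gamma_{W+X}$ is well-founded in $\mathcal M$. Since $f\in\mathcal M$, we must have $W\ne\Omega$. Consider
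$$B=\{t\in\Omega\setminus W:\operatorname{supp}(\pi(t))\subseteq W\}\in\mathcal M.$$

For every $s\in\Omega\setminus W$ there is $t\in B$ with $t\le s$. To see this, choose $t\le s$ outside $W$ with $h(t)$ minimal. Any $r\in\operatorname{supp}(\pi(t))$ satisfies $r<t$ by (Ω1) and $h(r)<h(t)$ by (Ω2), so $r\in W$.

Thus $B$ is nonempty. As $\pi\in\mathcal M$ embeds $B$ into $\Gamma_{W+X}$, the set $B$ has a least element. This is also the least element of $\Omega\setminus W$, which contradicts (1). ∎

## 4. A tree whose paths give models

This section takes place in $\mathsf{ATR}_0$, which we derive from (ii) at the start of Section 5. *Strings* are finite sequences of natural numbers, and $\sigma j$ is $\sigma$ with $j$ appended.

Fix a set $Z$. Define a $Z$-computable relation $\lhd$ on codes of pairs by letting $(e,\sigma j)\lhd(e,\sigma)$ if machine $e$, with oracles $Z$ and $\sigma$, does not halt within $|\sigma|$ steps. A function $f$ is *descending* if $f(i+1)\lhd f(i)$ for all $i$. By the Kleene normal form theorem [13, Lemma V.1.4], an $\omega$-model $\mathcal M\ni Z$ of $\mathsf{ACA}_0$ satisfies $\Pi^1_1\text{-}\mathsf{CA}(Z)$ as soon as it contains
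$$\{n:\text{there is no descending }f\in\mathcal M\text{ with }f(0)=n\}.\tag{2}$$

Our model will be generated by $Z$ and functions $g_0,g_1,\dots$. The value $g_0(n)=0$ will mean that $n$ lies in the set (2). The value $g_0(n)=m+1$ will name some $m\lhd n$ outside that set. The function $g_{k+1}$ will solve the $k$-th game.

### Conditions and games

A *condition of level $k$* is a tuple $p=(p_0,\dots,p_k)$ of strings, thought of as initial segments of $g_0,\dots,g_k$. An *extension* of $p$ is a condition $q$ of the same level such that each $p_l$ is an initial segment of $q_l$. For a string $v$, put $p*v=(p_0,\dots,p_k,v)$.

In our games, players $1$ and $0$ alternately choose numbers, and player $1$ begins. A *position* is a string $\sigma$. Its *owner* is player $o(\sigma)=|\sigma|\bmod 2$, the one who is not about to move.

Consider machines without input that may query $Z$, a play, and functions $g_0,g_1,\dots$, and that output $0$ or $1$ if they halt. Fix a computable list $e_0,e_1,\dots$ in which each such machine occurs infinitely often.

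For $p$ of level $k$, the *verdict* $V(p,\sigma)$ is the output of $e_k$ with $\sigma$ in place of the play and $p_l$ in place of $g_l$. It is undefined if the machine diverges or asks for a missing value. The verdict names the **loser**. Once defined, it persists when $p$ and $\sigma$ are extended.

### Claims

There are two kinds of *claims*.

- A single position $\sigma$ claims that play can go on from $\sigma$ forever without a verdict. A condition $p$ *refutes* it if $V(p,\sigma)$ is defined. There is one *challenge* to this claim. Its *answers* are the claims $\sigma j$ for $j\in\mathbb N$.
- A finite set $a$ of positions claims that, from each $\sigma\in a$, the owner of $\sigma$ can avoid losing. A condition $p$ *refutes* it if $V(p,\sigma)=o(\sigma)$ for some $\sigma\in a$. For each $\sigma\in a$ and $i\in\mathbb N$ there is a *challenge at $\sigma$*. Its *answers* are the claims $a\cup\{\sigma ij\}$ for $j\in\mathbb N$.

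The empty set is a claim that can be neither refuted nor challenged.

Each nonempty string $v$ codes a claim $c(v)$. If $v(0)=0$, then $c(v)$ is the position obtained by deleting the first entry of $v$. Otherwise $c(v)=\{\sigma_n:n<|v|\}$, where
$$\sigma_0=\begin{cases}\langle\rangle&\text{if }v(0)=1,\\ \langle i\rangle&\text{if }v(0)=i+2,\end{cases}\qquad\qquad \sigma_n=\sigma_m\,i\,v(n)\quad\text{for }n=2^m(2i+1).$$
Note that $m<n$ here. In both cases,
$$\text{the claims }c(vj),\ j\in\mathbb N,\text{ are the answers to one challenge to }c(v).\tag{3}$$

In the same way, a function $g$ with $g(0)=0$ codes a play. A function $g$ with $g(0)>0$ codes a strategy for the owner of $\sigma_0$: start from $\sigma_0$, and if the opponent plays $i$ at $\sigma_m$, reply $g(2^m(2i+1))$.

### The tree

A condition $p$ of level $k$ is *consistent* if both of the following hold.

- If $p_0(n)=m+1$, then $m\lhd n$, and $p_0(m)$ is positive or undefined.
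- If $l<k$ and $p_{l+1}$ is nonempty, then $(p_0,\dots,p_l)$ does not refute $c(p_{l+1})$.

Inconsistency persists when we extend a condition or add further strings to it.

A condition $p$ of level $k\ge1$ is *ripe* if all its strings have length at least $k$ and, writing $n_i=p_k(2i+1)$, we have
$$p_0(n_0)>0\qquad\text{or}\qquad \neg\,(n_{i+1}\lhd n_i)\text{ for some }i.$$
In each alternative, the values mentioned must be defined.

Let $p^0$ be the condition of level $0$ whose only string is empty. Let $T$ be the tree of all sequences $(p^1,\dots,p^k)$, with $k\ge0$, in which each $p^{l+1}$ is a consistent ripe extension of $p^l*\langle\rangle$. This tree is arithmetical in $Z$.

**Lemma 2.** *If $T$ has an infinite path, then $Z$ lies in an $\omega$-model of $\mathsf{ATR}_0+\Pi^1_1\text{-}\mathsf{CA}(Z)$.*

*Proof.* Let $p^1,p^2,\dots$ be a path. By ripeness, the functions $g_l=\bigcup_{k\ge l}p^k_l$ are total. Every condition made of initial segments of $g_0,\dots,g_k$ is consistent. Let $\mathcal M$ consist of the sets computable from $Z$ and finitely many $g_l$. This is a coded $\omega$-model of $\mathsf{RCA}_0$.

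Consider a $\Delta^0_1$-game in the sense of $\mathcal M$. Some machine computes the loser of each play in $\mathcal M$, by searching for a witness to either of the two $\Sigma^0_1$ winning conditions. Choose $k$ so that this machine is $e_k$ and queries no $g_l$ with $l>k$.

If $g_{k+1}$ coded a play, then that play would lie in $\mathcal M$. It would receive a verdict from finitely much information, contrary to consistency. So $g_{k+1}$ codes a strategy for one of the players.

Any play that follows this strategy has arbitrarily long initial segments among the positions $\sigma_n$, all of which that player owns. If the player lost such a play in $\mathcal M$, the verdict would appear at some $\sigma_n$, again contrary to consistency. So the strategy is winning in $\mathcal M$. By Steel's theorem, $\mathcal M\vDash\mathsf{ATR}_0$.

It remains to show that the set (2) equals $\{n:g_0(n)=0\}$, which lies in $\mathcal M$. If $g_0(n)>0$, then by consistency we can iterate $m\mapsto g_0(m)-1$ to get a descending function in $\mathcal M$ that starts at $n$.

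Conversely, let $f\in\mathcal M$ be descending. Consider the game in which player $1$ opens with some $i$, and player $0$ wins exactly if the reply is $f(i)$. As shown above, some $g_{k+1}$ codes a winning strategy for this game. It must be a strategy for player $0$, with $g_{k+1}(2i+1)=f(i)$ for all $i$. Since $p^{k+1}$ is ripe and $f$ is descending, we get $g_0(f(0))>0$. ∎

## 5. Proof that (ii) implies (i)

Assume (ii), and let $Y$ be any well-order. The map $s\mapsto\Gamma_s$ embeds $\Omega(Y)$ into $\psi(\Gamma_{\Omega(Y)+Y})$, so $\Omega(Y)$ is a well-order. The terms with empty support form a copy of $\Gamma_Y$, and they lie in $\operatorname{rng}(\pi)$ by (Ω1). Hence $\Gamma_Y$ embeds into $\Omega(Y)$ and is a well-order too. By Lemma 1(a), we may work in $\mathsf{ATR}_0$.

Fix $Z$, and let $T$ be the tree from Section 4. By Lemma 2, it suffices to derive a contradiction from the assumption that $T$ has no infinite path.

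Under this assumption, the Kleene–Brouwer order on $T$ is a well-order [13, Lemma V.1.3]. Let $X=T\times\{0,1\}$, ordered lexicographically, and put
$$\Omega=\Omega(X),\qquad O=\Gamma_{\Omega+X}.$$
Both are well-orders, by the first paragraph with $Y=X$ and then with $Y=\Omega+X$.

### The refutation relation

By recursion along $\Omega$, define $\operatorname{rk}:\mathbb N\to\Omega\cup\{\infty\}$ so that, for all $s\in\Omega$,
$$\operatorname{rk}(n)\le s\iff\operatorname{rk}(m)<s\text{ for all }m\lhd n.\tag{4}$$
Here $\infty$ lies above $\Omega$ and is the value of the numbers that enter at no stage.

Call a condition $p$ *dead* if it is inconsistent, or if $p_0(n)=0$ for some $n$ with $\operatorname{rk}(n)=\infty$. Put
$$O_p=\{\alpha\in O:\text{for each }s\in\operatorname{supp}(\alpha)\text{ there is }n\text{ with }p_0(n)=0\text{ and }s\le\operatorname{rk}(n)\}.$$
This set contains all terms with empty support and is closed under $+$ and $\varphi$. It depends only on $p_0$, and it can only grow when $p$ is extended.

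Let $p$ be a condition and $c$ a claim. There are two kinds of *moves* at $(p,c)$.

- A *query* selects one string of $p$. Its *outcomes* are the pairs $(p',c)$, where $p'$ arises by appending any one number to that string.
- A challenge to $c$ is a move. Its *outcomes* are the pairs $(p,c')$, where $c'$ is any answer.

**Definition.** By recursion on $\alpha\in O$, let $R_\alpha(p,c)$ hold if and only if

- $p$ is dead or refutes $c$, or
- there are a move at $(p,c)$ and a *bound* $\beta\in O_p$ with $\beta<\alpha$ such that $R_\beta(p',c')$ holds for all outcomes $(p',c')$.

We write $R_\alpha(p)$ for $R_\alpha(p,\emptyset)$. In this case the only moves are queries.

Informally, $R_\alpha(p,c)$ says that someone who asserts $p$ and $c$ can be questioned into an error, while we count down from $\alpha$ using only currently available terms.

The function $\operatorname{rk}$ and the relation $R$ exist by arithmetical transfinite recursion. Every induction below concerns a statement that is arithmetical in the sets now fixed.

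Call a position $\sigma$ *won at $q$* if $V(q,\sigma)=1-o(\sigma)$.

**Lemma 3** (Monotonicity). *Let $\alpha\le\alpha'$, and let $q$ extend $p$.*

*(a) $R_\alpha(p,\sigma)$ implies $R_{\alpha'}(q,\sigma)$.*

*(b) $R_\alpha(p,a)$ implies $R_{\alpha'}(q,b)$ if every position in $a\setminus b$ is won at $q$. In particular, this applies when $a\subseteq b$.*

*Proof.* Monotonicity in $\alpha$ is immediate from the definition. For the rest, use induction on $\alpha$. Deadness and refutation persist; in (b), note that a position won at $q$ cannot be the reason why $p$ refutes $a$.

Suppose that the premise holds by a query of $p_l$. If $q_l=p_l$, make the same query at $q$ and apply the induction hypothesis to its outcomes. If $q_l$ is longer, then $q$ already extends one of the outcomes, and we apply the induction hypothesis to that one.

A challenge is likewise repeated, unless it is at some $\sigma\in a\setminus b$. In that case, apply the induction hypothesis to its answer $a\cup\{\sigma i0\}$, noting that $\sigma i0$ is also won at $q$. ∎

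### Removing one level

Put $F(\alpha,\beta,\gamma)=\varphi_\alpha(\gamma+\beta+1)$. By (V1) and (V2), this is strictly increasing in $\beta$ and larger than $1$, $\beta$ and $\gamma$. Moreover,
$$\alpha'<\alpha\ \text{ and }\ \beta',\gamma'<F(\alpha,\beta,\gamma)\quad\Longrightarrow\quad F(\alpha',\beta',\gamma')<F(\alpha,\beta,\gamma).\tag{5}$$

The next lemma is a quantitative form of clopen determinacy. At any position, play can go on without a verdict, or the owner can avoid losing, or the opponent can.

**Lemma 4.** *Let $\alpha,\beta,\gamma\in O_p$, and assume*

- (A) $R_\alpha(p,\sigma)$,
- (B) $R_\beta(p,a\cup\{\sigma\})$,
- (C) $R_\gamma(p,a\cup\{\sigma i\})$ *for all $i$.*

*Then $R_{F(\alpha,\beta,\gamma)}(p,a)$.*

*Proof.* We use main induction on $\alpha$ and side induction on $\beta$, for all $\gamma,p,\sigma,a$ simultaneously. By Lemma 3, the assumptions persist when $p$ is extended or $a$ is enlarged. We may assume that $p$ is not dead and does not refute $a$. Consider the reason why (A) holds.

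*Case 1: $V(p,\sigma)$ is defined.* Then one of $\sigma$ and $\sigma0$ is won at $p$. Lemma 3(b), applied to (B) or (C), gives $R_\beta(p,a)$ or $R_\gamma(p,a)$. Either suffices.

*Case 2: (A) holds by a query with bound $\alpha'$.* For each resulting condition $p'$, the main induction hypothesis gives $R_{F(\alpha',\beta,\gamma)}(p',a)$. Make the same query at $(p,a)$ with bound $F(\alpha',\beta,\gamma)$. This bound lies in $O_p$ and is small enough by (5).

*Case 3: $V(p,\sigma)$ is undefined, and (A) holds by the challenge to $\sigma$.* Then there is $\alpha'<\alpha$ in $O_p$ with
$$R_{\alpha'}(p,\sigma i)\quad\text{for all }i.\tag{6}$$
Now $p$ does not refute $a\cup\{\sigma\}$, so (B) holds by a move with some bound $\beta'<\beta$ in $O_p$. Put $\delta=F(\alpha,\beta',\gamma)$. Then $\delta\in O_p$ and $\delta<F(\alpha,\beta,\gamma)$.

Suppose that this move is a query or a challenge at an element of $a$. Make the same move at $(p,a)$. Each outcome $(p',a')$ satisfies $R_{\beta'}(p',a'\cup\{\sigma\})$, and hence $R_\delta(p',a')$ by the side induction hypothesis. The conclusion follows.

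Otherwise the move is a challenge at $\sigma$. So there is a position $\tau=\sigma i$ such that $R_{\beta'}(p,a\cup\{\tau j\}\cup\{\sigma\})$ holds for all $j$. The side induction hypothesis, with $a\cup\{\tau j\}$ in place of $a$, removes $\sigma$. Together with (6) and (C), we obtain
$$R_{\alpha'}(p,\tau),\qquad R_\gamma(p,a\cup\{\tau\}),\qquad R_\delta(p,a\cup\{\tau j\})\ \text{ for all }j.$$
These are the assumptions of the lemma at $\tau$. The main induction hypothesis gives $R_{F(\alpha',\gamma,\delta)}(p,a)$, and $F(\alpha',\gamma,\delta)<F(\alpha,\beta,\gamma)$ by (5). ∎

**Lemma 5.** *If $\alpha\in O_p$ and $R_\alpha(p*\langle m\rangle)$ holds for all $m$, then $R_{F(\alpha,\alpha,\alpha)}(p)$.*

*Proof.* We first show, by induction on $\beta$, that $R_\beta(q*v)$ implies $R_\beta(q,c(v))$ for all $q$ and all nonempty $v$. If $q*v$ is dead, then $q$ is dead or refutes $c(v)$. A query of a string of $q$ remains a query. A query of $v$ becomes a challenge to $c(v)$, by (3). The bounds can be kept because $O_{q*v}=O_q$.

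Taking $v=\langle0\rangle$, $\langle1\rangle$ and $\langle i+2\rangle$, we get
$$R_\alpha(p,\langle\rangle),\qquad R_\alpha(p,\{\langle\rangle\}),\qquad R_\alpha(p,\{\langle i\rangle\})\ \text{ for all }i.$$
Apply Lemma 4 with $\sigma=\langle\rangle$ and $a=\emptyset$. ∎

### Reaching a ripe condition

**Lemma 6.** *Let $p$ have level $k\ge1$, and let $\delta=\Gamma_x$ with $x\in X$. If $R_\delta(q)$ holds for all ripe extensions $q$ of $p$, then $R_{\delta+\delta+\delta}(p)$.*

*Proof.* Say that *almost all* extensions of $q$ have a property if, for some $N$, it holds for all extensions whose strings have length at least $N$. Then
$$\beta\in O_q\text{ and }R_\beta(q')\text{ for almost all extensions }q'\text{ of }q\quad\Longrightarrow\quad R_{\beta+\omega}(q).\tag{7}$$
Indeed, an extension of $q$ that lacks $d$ of the required entries satisfies $R_{\beta+d}$, by induction on $d$.

We have $\omega+\omega<\delta$. So by two applications of (7), it suffices to prove $R_{\delta+\delta}(q)$ for each extension $q$ of $p$ whose strings have length at least $k$ and for which $n=q_k(1)$ and $q_0(n)$ are defined.

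If $q_0(n)>0$, then $q$ is ripe. If $q_0(n)=0$ and $\operatorname{rk}(n)=\infty$, then $q$ is dead. In the remaining case, $\Gamma_s\in O_q$ for all $s\le\operatorname{rk}(n)$. We prove the following by induction on $s\le\operatorname{rk}(n)$:

> If $r$ extends $q$ and $\operatorname{rk}(r_k(2i+1))=s$ for some $i$, then $R_{\delta+\Gamma_s+\omega}(r)$.

For almost all extensions $r'$ of $r$, the value $r'_k(2i+3)$ is defined. If $r'_k(2i+3)\lhd r_k(2i+1)$ fails, then $r'$ is ripe. Otherwise this value has some rank $s'<s$ by (4), and the induction hypothesis applies to $r'$. Since $\Gamma_{s'}+\omega<\Gamma_s$, both cases give $R_{\delta+\Gamma_s}(r')$. As $\delta+\Gamma_s\in O_r$, an application of (7) completes the induction step.

Finally, take $r=q$, $i=0$ and $s=\operatorname{rk}(n)$, and note that $\Gamma_s+\omega<\delta$. ∎

### The initial condition cannot be refuted

**Lemma 7.** *If $\operatorname{supp}(\alpha)=\emptyset$, then $R_\alpha(p^0)$ fails.*

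*Proof.* Write $\operatorname{supp}(\alpha)\le s$ if all elements of $\operatorname{supp}(\alpha)$ are at most $s\in\Omega$. In that case, every $r$ in the support of $\pi(s)+\omega^\alpha$ satisfies $\pi(r)\le\pi(s)<\pi(s)+\omega^\alpha$, by (V4) and (Ω1). So (Ω1) allows us to define
$$s[\alpha]=\pi^{-1}\big(\pi(s)+\omega^\alpha\big)>s.$$
If also $\beta<\alpha$ and $\operatorname{supp}(\beta)\le s$, then $\omega^\beta+\omega^\beta<\omega^\alpha$ yields
$$s<t<t[\beta]<s[\alpha]\qquad\text{for }t=s[\beta].\tag{8}$$

Identify a condition of level $0$ with its only string $u$. Say that $u$ *fits* $(s,\alpha)$ if $\operatorname{supp}(\alpha)\le s$ and, for all $n<|u|$,
$$u(n)=0\ \Rightarrow\ \operatorname{rk}(n)\le s,\qquad\qquad u(n)=m+1\ \Rightarrow\ m\lhd n\text{ and }\operatorname{rk}(m)\ge s[\alpha].$$
Such a $u$ is not dead, since $s<s[\alpha]$. We show by induction on $\alpha$ that $R_\alpha(u)$ fails whenever $u$ fits $(s,\alpha)$ for some $s$.

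Suppose that $R_\alpha(u)$ holds. The only move is the query of $u$. So there is $\beta<\alpha$ in $O_u$ with $R_\beta(uj)$ for all $j$. From $\beta\in O_u$ we get $\operatorname{supp}(\beta)\le s$. Put $t=s[\beta]$ and $n=|u|$.

- If $\operatorname{rk}(n)\le t$, let $j=0$. Then $uj$ fits $(t,\beta)$, by (8).
- If $\operatorname{rk}(n)>t$, then (4) gives $m\lhd n$ with $\operatorname{rk}(m)\ge t$. Let $j=m+1$. Then $uj$ fits $(s,\beta)$, by (8).

In both cases, $R_\beta(uj)$ contradicts the induction hypothesis.

If $\operatorname{supp}(\alpha)=\emptyset$, then the empty string fits $(\pi^{-1}(0),\alpha)$, and the lemma follows. ∎

### Conclusion

For $t\in T$, let $p^t$ be the last condition in $t$, or $p^0$ if $t$ is the root. We prove
$$R_{\Gamma_{(t,1)}}(p^t)$$
by induction along the Kleene–Brouwer order on $T$.

Put $\delta=\Gamma_{(t,0)}$ and $\alpha=\delta+\delta+\delta$. Both have empty support. Let $m\in\mathbb N$, and let $q$ be a ripe extension of $p^t*\langle m\rangle$. If $q$ is inconsistent, then it is dead. Otherwise $q=p^{t'}$ for a child $t'$ of $t$. Then the induction hypothesis applies to $t'$, and $\Gamma_{(t',1)}<\delta$. In both cases $R_\delta(q)$ holds.

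Lemma 6 now gives $R_\alpha(p^t*\langle m\rangle)$ for all $m$, and Lemma 5 gives $R_{F(\alpha,\alpha,\alpha)}(p^t)$. By (V3) and (V4) we have $F(\alpha,\alpha,\alpha)<\Gamma_{(t,1)}$, which completes the induction.

At the root of $T$, this contradicts Lemma 7. Hence $T$ has an infinite path, and Lemma 2 provides an $\omega$-model of $\mathsf{ATR}_0+\Pi^1_1\text{-}\mathsf{CA}(Z)$ that contains $Z$. Since $Z$ was arbitrary, (i) holds, and the Theorem is proved. ∎
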